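\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\act}{\mathbin{\triangleright}}

\title{The Coherence Problem for Medial and Cartesian\\ Linearly Distributive Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

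\begin{document}
\maketitle

\begin{abstract}
Medial linearly distributive categories were introduced by Kudzman-Blais to characterize cartesian linearly distributive categories (CLDC). They model switch and medial, the two linear rules of deep inference. In the absence of units, each rule alone has a coherence theorem and a polynomial-time criterion for derivability. We show that both properties are lost when the rules are combined. Deciding whether a linear inference is derivable by switch and medial is NP-complete. Two such derivations of the same inference need not be equal, even in a CLDC, and the word problem for the free CLDC is PSPACE-hard. The failure of coherence and the two hardness results persist after adding finitely many valid linear rules and finitely many equations that preserve path counts.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{coherence problem} for a categorical structure consists of two questions: when is there a canonical map between two formal objects, and when are two canonical maps equal? For the \emph{linearly distributive categories} (LDC) of Cockett and Seely \cite{CS97}, both have good answers as long as units are left aside. The linear distributor
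\[ \delta^L\colon A\ot(B\op C)\to (A\ot B)\op C \]
is known in proof theory as the \emph{switch} rule. Existence of a canonical map is decided by the correctness criterion for multiplicative proof nets \cite{DR89}, and a canonical map is determined by the way it links occurrences of variables \cite{BCST96,DP04}. The non-symmetric case was recently revisited in \cite{DRS26}. With units, Heijltjes and Houston showed that equality of multiplicative proofs is PSPACE-complete \cite{HH16}.

A LDC is \emph{cartesian} (CLDC) when $\ot$ is the product and $\op$ is the coproduct. Kudzman-Blais proved a Fox theorem for these categories \cite{KB25}, and studied them further with Lemay \cite{KBL25}. The Fox theorem rests on a second map,
\[ \mu\colon (A\ot B)\op(C\ot D)\to (A\op C)\ot(B\op D), \]
which is the \emph{medial} rule of Br\"unnler and Tiu \cite{BT01}. It leads to the notion of a \emph{symmetric medial LDC} (SMLDC). The same pair of maps underlies the categorical models of classical logic of Lamarche \cite{Lam07} and Stra{\ss}burger \cite{Str07a}. The study of the corresponding logic, negation-free multiplicative linear logic with medial, is left open in \cite[Sec 5]{KB25}, following a similar question of Lamarche.

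Medial on its own is well understood. Stra{\ss}burger gave a polynomial-time criterion for derivability \cite{Str07b}, and Do\v{s}en and Petri\'c proved coherence \cite{DP12}. Much less is known about the two rules together. Derivations have polynomial length \cite{Das13,BS17}, so derivability is in NP. Not every valid linear inference is derivable \cite{Das13,DS16}, and Das and Rice found that the smallest exceptions have eight variables \cite{DasRice23}. To our knowledge, the complexity of derivability was not known, nor was it known whether SMLDCs or CLDCs are coherent. The closest positive result is the coherence theorem for the distributive lattice categories of \cite{DP04}, which imposes further equations, among them idempotence of the sum of maps.

In this paper we prove the following.
\begin{enumerate}[(1)]
\item Derivability by switch and medial is NP-complete. So is the existence of a canonical map between linear formulas in the free SMLDC, and of a linear map in the free CLDC (Theorem~\ref{thm:NP}).
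\item Coherence fails for SMLDCs and for CLDCs, already for derivations without units, and no finite list of further commuting diagrams restores it (Corollary~\ref{cor:incoherent}).
\item The word problem for the free CLDC is PSPACE-hard (Theorem~\ref{thm:main}).
\end{enumerate}
The failure of coherence and the two hardness results hold in every finite extension of the theory, in the sense of Definition~\ref{def:ext}.

All three come from one construction. Given an inference $P\to Q$, we build an inference $\cA[P]\to\cB[Q]$ whose derivations must prove $P\to Q$ twice, from disjoint sets of variables. The resulting partition of the variables is an invariant of the canonical map, up to moving one variable at a time. For suitable $P$ and $Q$, the partitions encode the 2-colourings of a hypergraph.

The construction generalizes one of the eight-variable inferences of Das and Rice. We analyse it with relation webs and descending chains of minterms, tools which are taken from Das and Stra{\ss}burger \cite{Str07b,DS16}. The idea of reducing a reconfiguration problem to equality of proofs is that of Heijltjes and Houston, although their hardness comes from the units and ours from the variables. \\

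{\bf Outline.} Section~\ref{sec:cats} recalls the categories involved and presents the free ones. Section~\ref{sec:linear} associates a sequence of linear formulas to each linear derivation. Section~\ref{sec:split} introduces the splitting inferences, constructs the invariant and shows that coherence fails. Section~\ref{sec:deriv} treats derivability. Section~\ref{sec:word} develops an action of matrices on the maps of a CLDC and uses it to prove the theorem on the word problem. \\

{\bf Conventions.}
\begin{itemize}
\item Composition is written $f;g$, in diagrammatic order.
\item We write $\ot,\top,\op,\bot$ even in a CLDC. There, $\pi^0,\pi^1$ are the projections, $\iota^0,\iota^1$ the injections, $\langle f,g\rangle$ the pairing and $[f,g]$ the copairing.
\item Formulas are also read as Boolean functions, with $\ot$ as conjunction and $\op$ as disjunction. We write $A\le B$ when $A$ implies $B$.
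\item A formula with one hole is a \emph{context}, written $\Gamma[-]$. Associators and symmetries are usually suppressed.
\end{itemize}

\section{Linearly Distributive Categories}\label{sec:cats}

\subsection{Medial and Cartesian Structure}

A {\bf symmetric LDC} has two symmetric monoidal structures $(\ot,\top)$ and $(\op,\bot)$ and a natural transformation $\delta^L$ as above, subject to finitely many equations \cite{CS97}. The right distributor $\delta^R$ is obtained from $\delta^L$ by the symmetries. Among the equations are the \emph{unit conditions}, which say that $\delta^L_{\top,B,C}$ and $\delta^L_{A,B,\bot}$ are composites of unitors.

A {\bf SMLDC} has in addition a natural transformation $\mu$ as above and maps
\[ \Delta_\bot\colon\bot\to\bot\ot\bot,\qquad \nabla_\top\colon\top\op\top\to\top,\qquad m\colon\bot\to\top, \]
again subject to finitely many equations \cite[Sec 5]{KB25}. The map $m$ induces the {\bf mix} map
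\[ \mix\colon A\ot B\cong A\ot(\bot\op B)\to A\ot(\top\op B)\xrightarrow{\ \delta^L\ }(A\ot\top)\op B\cong A\op B, \]
which is natural and commutes with the symmetries. A {\bf CLDC} is a symmetric LDC whose tensor is cartesian and whose par is cocartesian.

\begin{proposition}[{\cite[Sec 5]{KB25}}]\label{prop:KB}
A CLDC is the same thing as a symmetric LDC with natural transformations
\[ \Delta\colon A\to A\ot A,\qquad e\colon A\to\top,\qquad \nabla\colon A\op A\to A,\qquad u\colon\bot\to A \]
satisfying a certain finite list of equations. Every CLDC is a SMLDC, with $\mu=\langle\pi^0\op\pi^0,\pi^1\op\pi^1\rangle$.
\end{proposition}

\subsection{Free Categories and Finite Extensions}

{\bf Formulas} are built from variables and the constants $\top,\bot$ using $\ot$ and $\op$. A formula is {\bf linear} if no variable occurs in it twice.

The {\bf linear generators} are the associators, unitors and symmetries, their inverses, and the two distributors. The remaining generators are $\Delta,e,\nabla,u$. A {\bf step} is a substitution instance of a generator, placed in a context. A {\bf derivation} is a composable sequence of steps.

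A step links each variable occurrence in its source to the copies of that occurrence in its target. These links form a bijection for a linear generator. The generator $\Delta$ links an occurrence to two copies, $\nabla$ links two occurrences to one, and $e$ and $u$ leave the occurrences in their argument unlinked. The {\bf matrix} of a derivation records the number of paths of links from each occurrence in its source to each occurrence in its target. This is the path count of \cite{LS05,GG08}. The equations of a CLDC preserve matrices, because matrices of natural numbers form a CLDC in which $\ot$ and $\op$ are both the biproduct.

\begin{definition}\label{def:ext}
A {\bf finite extension} $\sT$ of the theory of CLDCs consists of
\begin{enumerate}[(i)]
\item finitely many further linear generators $U\to U'$, required to be natural, where $U\le U'$ are linear formulas with the same variables, and
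\item finitely many further equations, each between parallel derivations with the same matrix.
\end{enumerate}
We write $\sT_0$ for the extension which adds nothing.
\end{definition}

The free model $\bF[\sT]$ is a CLDC whose objects are the formulas, and $\bF[\sT_0]$ is the free CLDC. The maps of $\bF[\sT]$ are derivations, modulo replacing a segment of a derivation according to one of the following {\bf relations}:
\begin{enumerate}[(R1)]
\item two steps in disjoint subformulas commute;
\item a generator is natural with respect to a single step in one of its arguments;
\item a substitution instance of a defining equation holds in a context.
\end{enumerate}
There is a number $\ell\ge1$, depending only on $\sT$, such that each side of each relation has at most $\ell$ steps. We also let $c$ be the square of the largest number of variables in a linear generator of $\sT$. The {\bf word problem} for $\bF[\sT]$ asks whether two given derivations are equal as maps.

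\begin{definition}
Let $A$ and $B$ be linear formulas with the same variables. A derivation $A\to B$, or the map it represents, is {\bf linear} if its matrix is the identity.
\end{definition}

A {\bf canonical SMLDC map} is a composite of instances, in contexts, of the structure maps of a SMLDC. Between linear formulas it gives a linear map of $\bF[\sT]$, by Proposition~\ref{prop:KB}. Two such maps which differ in $\bF[\sT]$ therefore differ in the free SMLDC. A {\bf switch--medial derivation} is the special case in which no constants occur, so that only $\delta^L$, $\mu$, associativity and commutativity are used. A {\bf switch--medial--mix derivation} may also use $A\ot B\to A\op B$.

\section{Linear Inferences}\label{sec:linear}

\subsection{Relation Webs}

A set of variables {\bf satisfies} a formula $C$ if $C$ is true when exactly those variables are true. It {\bf falsifies} $C$ if $C$ is false when exactly those variables are false. Minimal sets of the two kinds are called {\bf minterms} and {\bf maxterms}. By monotonicity, a set which satisfies $C$ meets every set which falsifies $C$. A variable is {\bf relevant} if the Boolean function $C$ depends on it, equivalently if it lies in some minterm.

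Let $a$ and $b$ be distinct variables of a linear formula $C$. We write $a\frown b$ if the smallest subformula containing both is a tensor, and $a\smile b$ if it is a par. The following facts are standard; see \cite{DS16}.

\begin{lemma}\label{lem:web}
Let $C$ be a linear formula, possibly with constants.
\begin{enumerate}[(i)]
\item Any two variables of a minterm are related by $\frown$. Any two variables of a maxterm are related by $\smile$.
\item Any set of at least two variables of $C$ splits into two non-empty parts such that the pairs across the split are either all $\frown$ or all $\smile$.
\item There are no variables with $z_1\frown z_2\frown z_3\frown z_4$, $z_1\smile z_3$, $z_1\smile z_4$ and $z_2\smile z_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $a$ and $b$ lie in a minterm $\sigma$, and that $a$ occurs in $C_1$ and $b$ in $C_2$ for a subformula $C_1\op C_2$. Removing $a$ from $\sigma$ changes the value of $C$, so $C_2$ is false under $\sigma$. Then removing $b$ changes nothing, which contradicts minimality. The case of maxterms is dual. For (ii), take the smallest subformula containing the set. In (iii), both relations would connect the four variables, contrary to (ii).
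\end{proof}

\subsection{Traces}

A linear derivation may duplicate and delete subformulas along the way. We remove this excess as follows.

\begin{definition}
Let $d$ be a linear derivation $C_0\to\cdots\to C_n$. A variable occurrence in $C_i$ is {\bf active} if it lies on a path from $C_0$ to $C_n$. Let $\overline{C}_i$ be obtained from $C_i$ by replacing each inactive occurrence by $\top$ if a path from $C_0$ reaches it, and by $\bot$ otherwise. The sequence $\overline{C}_0,\dots,\overline{C}_n$ is the {\bf trace} of $d$.
\end{definition}

Each variable of $C_0$ has exactly one path to $C_n$. Hence every $\overline{C}_i$ is linear, with the same variables as $C_0$, and $\overline{C}_0=C_0$ and $\overline{C}_n=C_n$. Moreover, $\overline{C}_i$ depends only on $C_i$ and on the matrices of the parts of $d$ before and after it. Applying a relation to a segment of $d$ therefore leaves the trace unchanged at the two ends of that segment and outside it.

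\begin{lemma}\label{lem:trace}
Let $C,C'$ be consecutive formulas in the trace of a linear derivation of $\sT$.
\begin{enumerate}[(i)]
\item $C\le C'$.
\item The set of ordered pairs $(a,b)$ with $a\frown b$ in $C$ and $a\smile b$ in $C'$ is a union of at most $c$ sets of the form $R\times R'$.
\item If $\sT=\sT_0$, there is a canonical SMLDC map $C\to C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the step uses a linear generator. Linked occurrences then receive the same replacement, so $C\to C'$ is an instance of the same generator in a context. The relation between $a$ and $b$ can change only when they lie in different arguments of the generator, and whether it changes depends only on those two arguments. This gives all three claims.

Suppose the step is $\Delta\colon D\to D\ot D$ in a context. In the trace it becomes $\overline D\to D'\ot D''$, where all three formulas have the shape of $D$. At each leaf of $D$, their entries give one of
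\[ a\to a\ot\top,\qquad a\to\top\ot a,\qquad \top\to\top\ot\top,\qquad \bot\to\bot\ot\bot . \]
These are canonical SMLDC maps. By induction on $D$ so is $\overline D\to D'\ot D''$, using $\mu$ at each par and rearranging factors at each tensor. Two variables sent to the same copy keep their relation, and two sent to different copies become $\frown$. So the set in (ii) is empty.

Suppose the step is $\nabla\colon D\op D\to D$. If an occurrence in the result is active, then only one of its two predecessors is reached from the source, since otherwise there would be two paths. At each leaf we therefore have, up to symmetry, one of
\[ a\op\bot\to a,\qquad \bot\op\bot\to\bot,\qquad \top\op\bot\to\top,\qquad \top\op\top\to\top . \]
We argue as before, using $\mu$ at each tensor. Two variables from different copies were $\smile$ before the step, so the set in (ii) is again empty.

Finally, the argument of $e$ or $u$ contains no active occurrence. In the trace, such a step replaces a variable-free formula by $\top$, or replaces $\bot$ by a variable-free formula. The unitors together with $\Delta_\bot$, $\nabla_\top$ and $m$ give maps in both directions between a variable-free formula and its truth value. With $m$, this gives (iii). In the last three cases, (i) follows because canonical SMLDC maps are valid implications.
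\end{proof}

\section{Splitting Inferences}\label{sec:split}

\subsection{Main Definition}

Fix $N\ge1$, and for $1\le i\le N$ take fresh variables $p_i,s_i,t_i,p_i',s_i',t_i',r_i$.

\begin{definition}
For a formula $X$, put
\begin{align*}
A_0&=X, & A_i&=(A_{i-1}\ot p_i)\op(s_i\ot t_i),\\
B_0&=X\op\textstyle\bigoplus_{i}(t_i\ot t_i'), & B_i&=\big(B_{i-1}\ot((p_i\ot p_i')\op r_i)\big)\op(s_i\ot s_i'),\\
K_1&=\textstyle\bigotimes_i(p_i'\ot s_i'), & K_2&=\textstyle\bigotimes_i(t_i'\ot r_i).
\end{align*}
The {\bf splitting contexts} are $\cA[X]=A_N\ot(K_1\op K_2)$ and $\cB[X]=B_N$.
\end{definition}

For $N=1$ and a variable $x$, the inference $\cA[x]\to\cB[x]$ is one of the eight-variable inferences which Das and Rice showed to be underivable by switch and medial \cite{DasRice23}. It can be proved by considering the cases $K_1$ and $K_2$ separately, but both cases need $x$. If each case is given its own formula, a derivation exists.

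\begin{proposition}\label{prop:theta}
There is a switch--medial derivation $\theta_{X,Y}\colon\cA[X\ot Y]\to\cB[X\op Y]$. It passes through the formula
\[ M[X,Y]=(A^1_N\ot K_1)\op(A^2_N\ot K_2), \]
where $A^1_0=X$, $A^1_i=(A^1_{i-1}\ot p_i)\op s_i$, $A^2_0=Y$ and $A^2_i=A^2_{i-1}\op t_i$.
\end{proposition}
\begin{proof}
For $i=1,\dots,N$ in turn, apply the medial
\[ \big((A^1_{i-1}\ot p_i)\ot A^2_{i-1}\big)\op(s_i\ot t_i)\to A^1_i\ot A^2_i . \]
This gives $A^1_N\ot A^2_N\ot(K_1\op K_2)$, and two switches lead to $M[X,Y]$.

Switches can move a tensor factor into any subformula, that is, they derive $D\ot\Gamma[E]\to\Gamma[D\ot E]$. Move $p_i'$, $s_i'$ and $t_i'$ next to $p_i$, $s_i$ and $t_i$ respectively. The result is $B^1_N\op B^2_N$, where
\begin{align*}
B^1_0&=X, & B^1_i&=(B^1_{i-1}\ot p_i\ot p_i')\op(s_i\ot s_i'),\\
B^2_0&=Y\op\textstyle\bigoplus_i(t_i\ot t_i'), & B^2_i&=B^2_{i-1}\ot r_i .
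\end{align*}
For $i=N,\dots,1$ in turn, one medial gives
\[ B^1_i\op B^2_i\to\big((B^1_{i-1}\op B^2_{i-1})\ot((p_i\ot p_i')\op r_i)\big)\op(s_i\ot s_i'), \]
and we arrive at $\cB[X\op Y]$.
\end{proof}

\subsection{Interpolants}

For the rest of this section, $P$ and $Q$ are constant-free linear formulas with the same set of variables $V$. An {\bf interpolant} is a linear formula $C$, with the same variables as $\cA[P]$, such that $\cA[P]\le C\le\cB[Q]$. By Lemma~\ref{lem:trace}, the trace of a linear derivation $\cA[P]\to\cB[Q]$ consists of interpolants.

We restrict an interpolant to a function of $V$ in two ways, one for each case:
\begin{align*}
C^{(1)}&:\quad \text{all } p_i,p_i',s_i',t_i \text{ are true, and all } s_i,t_i',r_i \text{ are false};\\
C^{(2)}&:\quad \text{all } p_i,s_i,t_i',r_i \text{ are true, and all } p_i',s_i',t_i \text{ are false}.
\end{align*}
Both restrictions send $\cA[P]$ to $P$ and $\cB[Q]$ to $Q$. They send $M[X,Y]$ to $X$ and to $Y$ respectively. Let $R_j(C)\subseteq V$ be the set of variables relevant to $C^{(j)}$. The {\bf level} of $C$ is
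\[ \lambda(C)=\#\{k : s_k\smile p_k' \text{ in } C\}. \]
Thus $\lambda(\cA[P])=0$ and $\lambda(\cB[Q])=N$.

We use the following observation repeatedly. A set which satisfies $\cA[P]$ contains a minterm of $C$, and this minterm satisfies $\cB[Q]$. Dually, a set which falsifies $\cB[Q]$ contains a maxterm of $C$, and this maxterm falsifies $\cA[P]$. We identify $K_1$ and $K_2$ with their sets of variables.

\begin{lemma}\label{lem:forced}
The following hold in every interpolant $C$.
\begin{enumerate}[(i)]
\item $s_k\frown p_i'$ whenever $k<i$, and $s_N\frown s_N'$.
\item For each $k$, some maxterm $\nu_k$ of $C$ has $\{p_k,s_k\}\subseteq\nu_k\subseteq\{p_k,r_k,s_k,\dots,s_N\}$. In particular $p_k\smile s_k$.
\item $p_k'\smile r_k$ and $r_k\smile s_N'$ for each $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $\{s_k,t_k\}\cup\{p_i: i>k\}\cup K_1$ satisfies $\cA[P]$. Under any subset of it, $B_{k-1}$ and all $r_i$ are false, as are the $s_i$ with $i>k$. A subset which satisfies $\cB[Q]$ therefore contains $s_k$, $s_k'$ and every $p_i'$ with $i>k$. Now apply Lemma~\ref{lem:web}(i).

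(ii) The set $\{p_k,r_k,s_k,\dots,s_N\}$ falsifies $\cB[Q]$. If only a subset of it is false, then $K_1$, $A_{k-1}$, $t_k$ and all $p_i$ with $i>k$ are true. To falsify $\cA[P]$, the subset must make $A_k$ false, so it contains $p_k$ and $s_k$.

(iii) The sets $\{p_k',r_k,s_k,\dots,s_N\}$ and $\{p_k,r_k,s_k,\dots,s_{N-1},s_N'\}$ both falsify $\cB[Q]$. No subset of either makes $A_N$ false: in the first case $P$ and all $p_i$ are true, and in the second $s_N\ot t_N$ is true. A subset which falsifies $\cA[P]$ must therefore meet both $K_1$ and $K_2$. So it contains $p_k',r_k$ in the first case and $s_N',r_k$ in the second.
\end{proof}

The next lemma is the key to the paper. While the two cases share a variable of $V$, the $N$ pairs $(s_k,p_k')$ are all related in the same way.

\begin{lemma}\label{lem:rigid}
If $C$ is an interpolant and $R_1(C)\cap R_2(C)\neq\emptyset$, then $\lambda(C)\in\{0,N\}$.
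\end{lemma}
\begin{proof}
Let $x\in R_1(C)\cap R_2(C)$. Since $x$ is relevant to $C^{(1)}$, some assignment extending the first restriction makes $C$ true when $x$ is true and false when $x$ is false. Hence $C$ has a minterm containing $x$ inside $V\cup\{p_i,p_i',s_i',t_i\}_i$, and a maxterm containing $x$ inside $V\cup\{s_i,t_i',r_i\}_i$. The minterm satisfies $\cB[Q]$, so it contains every $p_i$ and $p_i'$. The maxterm falsifies $\cA[P]$, so it contains every $s_i$. Likewise, since $x$ is relevant to $C^{(2)}$, there is a minterm containing $x$ inside $V\cup\{p_i,s_i,t_i',r_i\}_i$. It satisfies $\cB[Q]$, so it contains every $r_i$. Therefore, for all $i$,
\begin{equation}\label{eq:x}
x\frown p_i,\qquad x\frown p_i',\qquad x\frown r_i,\qquad x\smile s_i .
\end{equation}

Consider the set $U=\{x,s_N'\}\cup\{p_i,p_i',r_i,s_i\}_i$. By \eqref{eq:x} and Lemma~\ref{lem:forced}, the relation $\smile$ connects each of the sets
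\[ U_1=\{x\}\cup\{p_i,s_i\}_i \qquad\text{and}\qquad U_2=\{s_N'\}\cup\{p_i',r_i\}_i , \]
while $\frown$ connects each of $\{s_N,s_N'\}$ and $U\setminus\{s_N,s_N'\}$. Split $U$ as in Lemma~\ref{lem:web}(ii).

If the pairs across the split are $\frown$, the two parts must be $U_1$ and $U_2$. Then $s_k\frown p_k'$ for all $k$, and $\lambda(C)=0$.

Otherwise, the two parts must be $\{s_N,s_N'\}$ and its complement, and in particular $s_N\smile r_1$. The set $\{s_N,t_N\}\cup K_2$ satisfies $\cA[P]$, so it contains a minterm $\sigma$ of $C$. As $\sigma$ satisfies $\cB[Q]$, it contains every $r_i$. By Lemma~\ref{lem:web}(i) it then omits $s_N$, so $\sigma\subseteq\{t_N\}\cup K_2$. The maxterm $\nu_k$ meets $\sigma$, and it can do so only in $r_k$. Hence $p_k\smile r_k$ for every $k$.

Now apply Lemma~\ref{lem:web}(iii) twice. If $s_k\frown r_k$, then $(s_k,r_k,x,p_k)$ would be a forbidden quadruple, so $s_k\smile r_k$. If $s_k\frown p_k'$, then $(s_k,p_k',x,r_k)$ would be a forbidden quadruple, so $s_k\smile p_k'$. Thus $\lambda(C)=N$.
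\end{proof}

On the other hand, a single step can affect only a few of these pairs.

\begin{lemma}\label{lem:slow}
If $C,C'$ are consecutive formulas in the trace of a linear derivation $\cA[P]\to\cB[Q]$ of $\sT$, then $\lambda(C')\le\lambda(C)+c$.
\end{lemma}
\begin{proof}
Let $R\times R'$ be one of the sets in Lemma~\ref{lem:trace}(ii). If it contained $(s_k,p_k')$ and $(s_i,p_i')$ with $k<i$, it would contain $(s_k,p_i')$. Then $s_k\smile p_i'$ in $C'$, contrary to Lemma~\ref{lem:forced}(i). So each of these sets contains at most one pair $(s_k,p_k')$.
\end{proof}

\subsection{The Invariant}

\begin{definition}
A set $L\subseteq V$ is {\bf sufficient} for $(P,Q)$ if it meets $\sigma\cap\tau$ whenever $\sigma\subseteq V$ satisfies $P$ and $\tau\subseteq V$ falsifies $Q$. The {\bf splitting graph} $\Sp(P,Q)$ has as vertices the ordered partitions $(V_1,V_2)$ of $V$ into two sufficient sets. Two vertices are adjacent if they differ by moving one variable to the other part.
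\end{definition}

From now on we fix a finite extension $\sT$, and we fix $N>c\,\ell$.

\begin{theorem}\label{thm:inv}
Every linear derivation $d\colon\cA[P]\to\cB[Q]$ of $\sT$ determines a connected component $\kappa(d)$ of $\Sp(P,Q)$, with the following properties.
\begin{enumerate}[(i)]
\item If $(V_1,V_2)$ is a partition of $V$, and some formula $C$ in the trace of $d$ has $R_1(C)\subseteq V_1$ and $R_2(C)\subseteq V_2$, then $(V_1,V_2)$ is a vertex of $\kappa(d)$.
\item If $d=d'$ in $\bF[\sT]$, then $\kappa(d)=\kappa(d')$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C_0,\dots,C_n$ be the trace of $d$. For $j=1,2$, put $L_j=\bigcap_i R_j(C_i)$.

We first show that $L_j$ is sufficient. Let $\sigma$ satisfy $P$ and let $\tau$ falsify $Q$. Since $P=C_0^{(j)}\le\cdots\le C_n^{(j)}=Q$, we can choose $\sigma\supseteq\sigma_0\supseteq\cdots\supseteq\sigma_n$ with $\sigma_i$ a minterm of $C_i^{(j)}$. The set $\sigma_n$ meets $\tau$. Any variable in $\sigma_n\cap\tau$ lies in every $\sigma_i$, hence in $L_j\cap\sigma\cap\tau$.

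Along the trace, the level goes from $0$ to $N$ and rises by at most $c<N$ at each step. So $0<\lambda(C_i)<N$ for some $i$, and Lemma~\ref{lem:rigid} gives $L_1\cap L_2=\emptyset$. Supersets of sufficient sets are sufficient. The partitions $(V_1,V_2)$ with $L_1\subseteq V_1$ and $L_2\subseteq V_2$ therefore form a non-empty connected set of vertices of $\Sp(P,Q)$. Let $\kappa(d)$ be the component containing them. Property (i) is immediate.

For (ii), we may assume that $d'$ arises from $d$ by applying one relation to the segment between positions $i$ and $i'$, where $i'-i\le\ell$. The formulas $C_0,\dots,C_i$ and $C_{i'},\dots,C_n$ belong to both traces. Suppose they all have level $0$ or $N$. No step raises the level from $0$ to $N$, so $\lambda(C_i)=0$ and $\lambda(C_{i'})=N$. Lemma~\ref{lem:slow} then gives $N\le c\,\ell$, a contradiction. Hence some formula $C$ common to both traces has $0<\lambda(C)<N$. By Lemma~\ref{lem:rigid}, there is a partition $(V_1,V_2)$ with $R_1(C)\subseteq V_1$ and $R_2(C)\subseteq V_2$. By (i), it is a vertex of both $\kappa(d)$ and $\kappa(d')$.
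\end{proof}

\begin{corollary}[{\bf Failure of Coherence}]\label{cor:incoherent}
For every finite extension $\sT$, there are two switch--medial derivations between the same constant-free linear formulas which are different maps of $\bF[\sT]$. In particular, they differ in the free SMLDC and in the free CLDC.
\end{corollary}
\begin{proof}
Take $P=x\ot y$ and $Q=x\op y$. The graph $\Sp(P,Q)$ consists of the two non-adjacent vertices $(\{x\},\{y\})$ and $(\{y\},\{x\})$. The derivation $\theta_{x,y}$ passes through $M[x,y]$, so its invariant is the first vertex. The composite
\[ \cA[x\ot y]\cong\cA[y\ot x]\xrightarrow{\ \theta_{y,x}\ }\cB[y\op x]\cong\cB[x\op y] \]
passes through $M[y,x]$, so its invariant is the second.
\end{proof}

Any finite list of diagrams of canonical SMLDC maps between linear formulas can be included in $\sT$. So no such list forces all of these diagrams to commute, even in the cartesian case.

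\section{Derivability}\label{sec:deriv}

\subsection{Hypergraph Colourings}

Let $H$ be a finite hypergraph with non-empty vertex set $I$, in which every vertex lies in an edge and no edge is empty. A {\bf transversal} is a subset of $I$ meeting every edge. A {\bf 2-colouring} is a subset $S$ such that both $S$ and $I\setminus S$ are transversals. Let $\Col(H)$ be the graph of 2-colourings, two of which are adjacent when they differ in one vertex. We use two known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(i)]
\item \emph{\cite{Lov73}} Deciding whether $H$ has a 2-colouring is NP-complete.
\item \emph{\cite[Sec 2]{CDEHW20}} Deciding whether two given 2-colourings of $H$ are connected in $\Col(H)$ is PSPACE-complete.
\end{enumerate}
\end{theorem}

Take a variable $x_i$ for each vertex $i$, and a variable $y_{ih}$ for each edge $h$ and each $i\in h$. Put $Y_i=\bigotimes_{h\ni i}y_{ih}$. For a transversal $S$, put
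\[ P_S=\bigotimes_{i\in S}(x_i\op Y_i),\qquad D_S=\bigotimes_{h}\ \bigoplus_{i\in h\cap S}y_{ih},\qquad Q_S=\Big(\bigoplus_{i\in S}x_i\Big)\op D_S . \]
For any $S\subseteq I$, let $W_S$ be the set of variables $x_i$ and $y_{ih}$ with $i\in S$.

\begin{lemma}\label{lem:col}
If $L$ is sufficient for $(P_I,Q_I)$, then $\{i : x_i\in L\}$ is a transversal. Consequently, $(V_1,V_2)\mapsto\{i: x_i\in V_1\}$ sends each component of $\Sp(P_I,Q_I)$ into a component of $\Col(H)$.
\end{lemma}
\begin{proof}
Fix an edge $h$. The set $\sigma=\{x_i: i\in h\}\cup\{y_{ih'}: i\notin h,\ h'\ni i\}$ satisfies $P_I$. The set $\tau=\{x_i:i\in I\}\cup\{y_{ih}: i\in h\}$ falsifies $Q_I$. Their intersection is $\{x_i : i\in h\}$, and $L$ must meet it. For the second claim, adjacent vertices are sent to equal or adjacent 2-colourings.
\end{proof}

To avoid any use of mix, we add four variables:
\[ P^*=P_I\ot(a_1\op b_1)\ot(a_2\op b_2),\qquad Q^*=\Big(\bigoplus_{i\in I}x_i\Big)\op\big(D_I\ot(a_1\op b_1\op a_2\op b_2)\big). \]

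\begin{proposition}\label{prop:red}
The following are equivalent:
\begin{enumerate}[(i)]
\item $H$ has a 2-colouring,
\item there is a switch--medial derivation $\cA[P^*]\to\cB[Q^*]$, and
\item there is a linear derivation $\cA[P^*]\to\cB[Q^*]$ of $\sT$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii). Let $S_1$ be a 2-colouring and $S_2=I\setminus S_1$. For $j=1,2$, put
\[ P^*_j=P_{S_j}\ot(a_j\op b_j),\qquad Q^*_j=\Big(\bigoplus_{i\in S_j}x_i\Big)\op\big(D_{S_j}\ot(a_j\op b_j)\big). \]
Switches take $P^*_j$ to $\big(\bigoplus_{i\in S_j}x_i\big)\op\big((\bigotimes_{i\in S_j}Y_i)\ot(a_j\op b_j)\big)$. As observed in \cite[Rem 5.6]{DS16}, two switches and a medial give
\[ U\ot U'\ot(a_j\op b_j)\to(U\ot a_j)\op(U'\ot b_j)\to(U\op U')\ot(a_j\op b_j). \]
Using this to join the variables $y_{ih}$ belonging to each edge $h$, we reach $Q^*_j$. Medials give $Q^*_1\op Q^*_2\to Q^*$. Altogether, we have
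\[ \cA[P^*]\cong\cA[P^*_1\ot P^*_2]\to\cA[Q^*_1\ot Q^*_2]\xrightarrow{\ \theta\ }\cB[Q^*_1\op Q^*_2]\to\cB[Q^*]. \]

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). By Theorem~\ref{thm:inv}, $\Sp(P^*,Q^*)$ has a vertex. The proof of Lemma~\ref{lem:col} applies to $(P^*,Q^*)$ after adding $a_1$ and $a_2$ to $\sigma$, so this vertex gives a 2-colouring.
\end{proof}

\subsection{Removing the Units}

For the upper bound, we reduce to constant-free derivations. The idea of moving an unused variable aside by switch and medial comes from \cite{Das13,DS16}.

Let $C$ be a linear formula with at least one variable, all of whose variables are relevant. Each maximal variable-free subformula of $C$ then has as its truth value the unit of the connective above it. Deleting these subformulas gives a constant-free formula $C^\circ$, and there are canonical SMLDC maps between $C$ and $C^\circ$ in both directions.

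\begin{proposition}\label{prop:units}
Let $A$ and $B$ be linear formulas with the same set of variables $V$. For $L\subseteq V$, let $A_L$ and $B_L$ be obtained by replacing the variables outside $L$ by $\top$ in $A$ and by $\bot$ in $B$. The following are equivalent:
\begin{enumerate}[(i)]
\item there is a canonical SMLDC map $A\to B$,
\item there is a linear map $A\to B$ in the free CLDC, and
\item either $A_\emptyset\le B_\emptyset$, or there is a non-empty $L$ whose variables are all relevant in $A_L$ and in $B_L$, together with a switch--medial--mix derivation $A_L^\circ\to B_L^\circ$.
\end{enumerate}
\end{proposition}
\begin{proof}
Statements (i) and (ii) are equivalent by Proposition~\ref{prop:KB} and Lemma~\ref{lem:trace}(iii).

(i)$\Rightarrow$(iii). Consider sequences of linear formulas in which consecutive members are either related by a structure map of a SMLDC in a context, or logically equivalent. Suppose a variable is irrelevant in some member $C$. List $C$ twice, and replace the variable by $\top$ up to the first copy and by $\bot$ from the second copy on. The result is a sequence of the same kind. Repeating this, we obtain a sequence from $A_L$ to $B_L$ in which all variables of $L$ are relevant throughout. If $L=\emptyset$, we are done.

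Otherwise, apply $(-)^\circ$ to each member. Logically equivalent constant-free linear formulas agree up to associativity and commutativity \cite{DS16}. A distributor becomes a switch, a mix or a rearrangement. An instance of $\mu$ whose four arguments contain variables remains a medial. Suppose instead that one argument of $(E\ot E')\op(F\ot F')\to(E\op F)\ot(E'\op F')$ is variable-free, say $F'$. If $F$ is also variable-free, the step becomes a rearrangement. If not, then $F'$ is true, since the variables of $F$ are relevant before the step. Then $E'$ is variable-free, since its variables would be irrelevant after the step, and again the step becomes a rearrangement. All other structure maps become rearrangements.

(iii)$\Rightarrow$(i). In either case we have a canonical SMLDC map $A_L\to B_L$. We restore the missing variables one at a time. It suffices to construct $\Gamma[a]\to\Gamma'[a]$ from a map $\Gamma[\top]\to\Gamma'[\bot]$. Let $J=a\ot\bot$. We have $\delta^R\colon(J\op E)\ot F\to J\op(E\ot F)$, and in the other direction $\Delta_\bot$ and $\mu$ give
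\[ J\op(E\ot F)\to(J\ot\bot)\op(E\ot F)\to(J\op E)\ot(\bot\op F)\cong(J\op E)\ot F. \]
So the summand $J$ can be moved into and out of any context. We also have $\delta^L\colon a\cong a\ot(\bot\op\top)\to J\op\top$, and $m$ gives $J\op\bot\to a$. The required map is
\[ \Gamma[a]\to\Gamma[J\op\top]\to J\op\Gamma[\top]\to J\op\Gamma'[\bot]\to\Gamma'[J\op\bot]\to\Gamma'[a]. \qedhere \]
\end{proof}

\begin{theorem}\label{thm:NP}
Given linear formulas $A$ and $B$ with the same variables, it is NP-complete to decide whether there exists
\begin{enumerate}[(i)]
\item a switch--medial derivation $A\to B$,
\item a switch--medial--mix derivation $A\to B$,
\item a canonical SMLDC map $A\to B$, or
\item a linear map $A\to B$ in the free CLDC.
\end{enumerate}
Each problem remains NP-hard when finitely many valid linear rules are added.
\end{theorem}
\begin{proof}
For a suitable $\sT$, each of these notions of derivation lies between conditions (ii) and (iii) of Proposition~\ref{prop:red}. Since $N$ depends only on $\sT$, hardness follows from Theorem~\ref{thm:known}(i).

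Membership in NP for (i) and (ii) is known \cite{Das13,BS17}. Indeed, medial and mix lower the number of tensor symbols, while switch preserves that number and lowers the number of pairs related by $\frown$. A derivation on $n$ variables therefore uses these rules $O(n^3)$ times. Membership for (iii) and (iv) follows by Proposition~\ref{prop:units}.
\end{proof}

\section{The Word Problem}\label{sec:word}

Theorem~\ref{thm:inv} lets us distinguish maps. It remains to show that the maps given by adjacent 2-colourings are equal. For this we need a way to add unused links to a map of a CLDC.

\subsection{The Action of Matrices}

Let $\bX$ be a CLDC. We recall from \cite{KBL25} that each object of $\bX$ receives at most one map from $\top$, and that the functor $A\mapsto A^+=\top\op A$ is right adjoint to $\bot\ot-$. Call an object {\bf pointed} if it receives a map from $\top$, and let $\bX_*$ be the full subcategory of pointed objects. Define
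\[ \eta_A=\iota^1\colon A\to A^+,\qquad \omega_B=\delta^L_{B,\top,B};[\pi^0,1_B]\colon B\ot B^+\to B . \]
Both are natural. Naturality of $\delta^L$ along $\bot\to C$ and a unit condition give $(1\ot\iota^0);\delta^L_{A,B,C}=\iota^0$. Together with the definition of $\mix$, this yields
\begin{equation}\label{eq:omega}
(1\ot\iota^0);\omega_B=\pi^0\colon B\ot\top\to B,\qquad (1\ot\eta_B);\omega_B=\mix_{B,B};\nabla_B .
\end{equation}
As in \cite{DP04,FP07}, parallel maps have a sum $f+g=\langle f,g\rangle;\mix;\nabla$. It is commutative and is preserved by composition on both sides.

A semi-additive category is associated with each CLDC in \cite{KBL25}. We prove the version that we need.

\begin{lemma}\label{lem:plus}
The category $\bX_*$ is semi-additive, with addition $+$. The functor $(-)^+\colon\bX\to\bX_*$ preserves finite products and finite coproducts. A map $f$ with pointed codomain is determined by $f^+$. Finally, $(-)^+$ sends each derivation of $\sT_0$ to its matrix.
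\end{lemma}
\begin{proof}
The subcategory $\bX_*$ has finite products, and $\top$ is a zero object in it. If $B$ is pointed, then the composite $\top\to B\to B^+$ equals $\iota^0$, by uniqueness. So by \eqref{eq:omega}, the natural commutative operation $\mix;\nabla\colon B\ot B\to B$ has the point as its unit. By the Eckmann--Hilton argument, $\bX_*$ is semi-additive.

Again by uniqueness of points, $(-)^+$ is left adjoint to the inclusion of $\bX_*$, with unit $\eta$. So it preserves coproducts, and $\eta_B$ is invertible for pointed $B$, which gives the third claim. It preserves products because, as an endofunctor of $\bX$, it is a right adjoint.

For a formula $C$, the object $C^+$ is thus the biproduct of the objects $a^+$, with one summand for each occurrence of a variable $a$. The last claim is clear for steps built from the universal properties, so we need only check that $(\delta^L_{A,B,C})^+$ is the $3\times3$ identity matrix. An off-diagonal entry, with values in the summand of an argument $E$, factors through $\bot^+$ by naturality along $\bot\to E$. It is therefore zero. By naturality along $\bot\to C$, the diagonal entries at $A$ and $B$ can be computed with $C=\bot$. By naturality along $A\to\top$, the entry at $C$ can be computed with $A=\top$. The unit conditions show that all three are identities.
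\end{proof}

\begin{definition}
For $f\colon A\to B$ and $\psi\colon A^+\to B^+$, let $f\act\psi=\langle f,\eta_A;\psi\rangle;\omega_B\colon A\to B$.
\end{definition}

\begin{lemma}\label{lem:act}
The following equations hold whenever they are well typed.
\begin{enumerate}[(i)]
\item $g;(f\act\psi);k=(g;f;k)\act(g^+;\psi;k^+)$.
\item $f\act0=f$ and $f\act g^+=f+g$.
\item $\langle f\act\psi,g\act\chi\rangle=\langle f,g\rangle\act\langle\psi,\chi\rangle$. For any context, $\Gamma[f\act\psi]=\Gamma[f]\act\psi$, where $\psi$ is extended by zero entries.
\item $(f\act\psi)^+=f^++\psi$.
\item $(f\act\psi)\act\chi=f\act(\psi+\chi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is naturality of $\eta$ and $\omega$, and (ii) is \eqref{eq:omega}. For (iii), compose with the projections or the injections and use (i) and (ii). By Lemma~\ref{lem:plus}, identifying $B^{++}$ with $B^+$, the map $\omega_B^+$ has matrix $(1\ \ 1)$. This gives (iv).

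For (v), we have $\langle0,\chi\rangle;\omega_B^+=\chi$. So (i), (ii) and (iii) give
\[ (f\act\psi)\act\chi=\big(\langle f,\eta;\psi\rangle\act\langle0,\chi\rangle\big);\omega_B=\langle f,(\eta;\psi)\act\chi\rangle;\omega_B . \]
The maps $(\eta;\psi)\act\chi$ and $\eta;(\psi+\chi)$ have pointed codomain, and they have the same image under $(-)^+$ by (iv). Hence they are equal.
\end{proof}

In particular, $+$ is associative on every hom-set of $\bX$.

\subsection{Recolouring}

We now work in the CLDC $\bF[\sT]$, with a hypergraph $H$ as in Section~\ref{sec:deriv}. Write $P=P_I$ and $Q=Q_I$. For a set $\Lambda$ of variables, $\varepsilon_\Lambda$ denotes the matrix with an identity entry at each variable of $\Lambda$ and zeros elsewhere. Fix a composite of switches, natural in the $Z_i$,
\[ w\colon\bigotimes_{i\in I}(x_i\op Z_i)\to\Big(\bigoplus_{i\in I}x_i\Big)\op\bigotimes_{i\in I}Z_i . \]

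Let $S$ be a transversal. For $i\in S$, put $Y_i^S=Y_i$ and let $f_i^S$ be the identity of $x_i\op Y_i$. For $i\notin S$, put $Y_i^S=\top$ and let $f_i^S=e;\iota^1\colon x_i\op Y_i\to x_i\op\top$. Define $k_S\colon\bigotimes_iY_i^S\to D_I$ by letting its component at the edge $h$ be the non-empty sum
\[ \sum_{i\in h\cap S}\Big(\bigotimes_{j}Y_j^S\xrightarrow{\ \text{projection}\ }y_{ih}\xrightarrow{\ \text{injection}\ }\bigoplus_{j\in h}y_{jh}\Big). \]
Finally, put
\[ g_S=\Big(\bigotimes_i f_i^S\Big);w;(1\op k_S)\colon P\to Q . \]
The matrix of $g_S$ is $\varepsilon_{W_S}$.

\begin{lemma}\label{lem:add}
If $S$ is a transversal and $i\notin S$, then $g_{S\cup\{i\}}=g_S\act\varepsilon_{W_{\{i\}}}$.
\end{lemma}
\begin{proof}
Put $S'=S\cup\{i\}$, and let $\Lambda$ be the set of variables of $Y_i$. Let $q\colon\bigotimes_jY_j^{S'}\to\bigotimes_jY_j^S$ apply $e$ to the factor $Y_i$. The component of $k_{S'}$ at $h$ is that of $q;k_S$, with one more summand when $i\in h$. By Lemma~\ref{lem:act}(ii) and (iii), $k_{S'}=(q;k_S)\act\varepsilon_\Lambda$. Parts (i) and (iii) of that lemma then give
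\[ g_{S'}=g'\act\varepsilon_\Lambda,\qquad\text{where}\quad g'=\Big(\bigotimes_jf_j^{S'}\Big);w;\big(1\op(q;k_S)\big). \]
By naturality of $w$, the map $g'$ is obtained from $g_S$ by replacing $f_i^S$ with $1\op e\colon x_i\op Y_i\to x_i\op\top$. This map has pointed codomain, and its matrix is that of $f_i^S\act\varepsilon_{\{x_i\}}$. So $1\op e=f_i^S\act\varepsilon_{\{x_i\}}$ by Lemma~\ref{lem:plus}. Since $w;(1\op k_S)$ links $x_i$ to itself exactly once, it follows that $g'=g_S\act\varepsilon_{\{x_i\}}$. We conclude by Lemma~\ref{lem:act}(v).
\end{proof}

For maps $g,g'\colon P\to Q$, define
\[ \Theta(g,g')=\cA[\langle g,g'\rangle];\theta_{Q,Q};\cB[\nabla_Q]\colon\cA[P]\to\cB[Q]. \]
For a 2-colouring $S$, put $d_S=\Theta(g_S,g_{I\setminus S})$. This is a linear derivation of $\sT_0$, because $\varepsilon_{W_S}+\varepsilon_{W_{I\setminus S}}$ is the identity matrix. It can be written down from $H$ and $S$ in polynomial time.

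\begin{proposition}\label{prop:iff}
For 2-colourings $S$ and $S'$ of $H$, we have $d_S=d_{S'}$ in $\bF[\sT]$ if and only if $S$ and $S'$ are connected in $\Col(H)$.
\end{proposition}
\begin{proof}
$(\Leftarrow)$ It suffices to treat adjacent 2-colourings $S_1\cup\{i\}$ and $S_1$. Then $I$ is the disjoint union of $S_1$, $\{i\}$ and a set $S_2$, where $S_1$ and $S_2$ are transversals. Write $\varepsilon=\varepsilon_{W_{\{i\}}}$. The derivation $\theta_{Q,Q};\cB[\nabla_Q]$ links each of the two copies of a variable of $Q$ exactly once to its occurrence in $\cB[Q]$. So Lemma~\ref{lem:act}(i)--(iii) gives, for any $g$ and $g'$,
\[ \Theta(g\act\varepsilon,g')=\Theta(g,g')\act\varepsilon=\Theta(g,g'\act\varepsilon). \]
By Lemma~\ref{lem:add},
\[ d_{S_1\cup\{i\}}=\Theta(g_{S_1}\act\varepsilon,g_{S_2})=\Theta(g_{S_1},g_{S_2}\act\varepsilon)=d_{S_1}. \]

$(\Rightarrow)$ The derivation $d_S$ passes through $M[Q,Q]$. The active occurrences in the first copy of $Q$ are those of $W_S$, and in the second copy they are those of $W_{I\setminus S}$. The corresponding formula $C$ of the trace therefore has $R_1(C)\subseteq W_S$ and $R_2(C)\subseteq W_{I\setminus S}$. By Theorem~\ref{thm:inv}(i), $(W_S,W_{I\setminus S})$ is a vertex of $\kappa(d_S)$, and likewise for $S'$. If $d_S=d_{S'}$, these two vertices are connected, by Theorem~\ref{thm:inv}(ii). Lemma~\ref{lem:col} then shows that $S$ and $S'$ are connected.
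\end{proof}

Combining this with Theorem~\ref{thm:known}(ii) gives our final result.

\begin{theorem}\label{thm:main}
The word problem for the free CLDC is PSPACE-hard, even for linear derivations between constant-free linear formulas. The same is true of $\bF[\sT]$, for every finite extension $\sT$.
\end{theorem}

\begin{corollary}
Unless $\mathrm{P}=\mathrm{PSPACE}$, there is no notion of proof net for CLDCs which can be computed from a derivation in polynomial time and which identifies exactly the derivations that are equal in the free CLDC.
\end{corollary}

\begin{remark}
We close by stating the limits of these results. We give no upper bound for the word problem. Proposition~\ref{prop:iff} uses products and coproducts, so for the free SMLDC we have proved failure of coherence and NP-completeness, but not PSPACE-hardness. The idempotence equation $f+f=f$ changes matrices, so it lies outside Definition~\ref{def:ext}, and there is no conflict with the coherence theorem of \cite{DP04}. Lastly, negation allows a path to turn back, so that traces are no longer linear. Our arguments therefore do not cover the $*$-autonomous categories with medial of \cite{Lam07,Str07a}.
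\end{remark}

\end{document}
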